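\documentclass[preprint,reqno,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\upgr}{\overline{gr}}
\DeclareMathOperator{\logr}{\underline{gr}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Dimension and Distribution of Growth Rates for Descent and Peak Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $I\subseteq\NN$, let $d_n(I)$ and $p_n(I)$ count the permutations of $[n]$ with descent set, respectively peak set, $I\cap[n-1]$. Omar and Troyka proved that the growth rates $\lim(d_n(I)/n!)^{1/n}$ fill $[0,2/\pi]$, and that the analogous rates for peaks are dense in $[0,3^{-1/3}]$. We prove that the peak rates fill their interval too. For both statistics and every $L$, we determine the Hausdorff dimension of the family of sets with growth rate $L$. It is full up to a critical value $L_0$ and then decreases strictly to $0$. Every positive growth rate is attained by a Beatty set, and also by a set whose count stays within constant factors of $L^nn!$. Finally, a random set has growth rate $L_0$ almost surely, with Gaussian fluctuations and with large deviations at two different speeds.
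\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix $I\subseteq\NN$. Write $d_n(I)$ for the number of $\pi\in\Sn$ whose descent set $\{i:\pi_i>\pi_{i+1}\}$ equals $I\cap[n-1]$, and $p_n(I)$ for the number whose peak set $\{i:\pi_{i-1}<\pi_i>\pi_{i+1}\}$ equals $I\cap[n-1]$. The oldest example is $I=\{2,4,6,\dots\}$, for which $d_n(I)$ is the Euler number $E_n\sim\frac4\pi(\frac2\pi)^nn!$. Niven \cite{Niven} and de Bruijn \cite{deBruijn} showed that no descent set is more frequent. Kasraoui \cite{Kasraoui} found the most frequent peak sets, which occur $\Theta(3^{-n/3}n!)$ times.

Let $c_n$ stand for either $d_n$ or $p_n$, and put $R_n(I)=(c_n(I)/n!)^{1/n}$. The \emph{growth rate} $\gr c_n(I)$ is the limit of $R_n(I)$, if there is one. The lower and upper limits are written $\logr c_n(I)$ and $\upgr c_n(I)$. Bender, Helton and Richmond \cite{BHR} obtained the asymptotics of $d_n(I)$ for nearly periodic $I$, and Elizalde and Troyka \cite[Sec.~5]{ET} gave a lower bound valid for almost all sets. Luck \cite{Luck} studied random descent sets numerically. He predicted a typical growth rate of about $e^{-0.806361}$, together with a multifractal spectrum of atypical ones. The work closest to ours is that of Omar and Troyka.

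\begin{thm}[{\cite[Thms.~1.3, 1.5 and 3.15]{OT}}]\label{thm:OT}
Each $L\in[0,2/\pi]$ equals $\gr d_n(I)$ for some $I$. More generally, any $L\le L'$ in this interval are the lower and upper growth rates of some $d_n(I)$. The numbers $\gr p_n(I)$ with $I$ periodic are dense in $[0,3^{-1/3}]$.
\end{thm}

They asked which numbers are growth rates for peaks \cite[Problem~5.1]{OT}, and how the growth rates of either statistic are distributed \cite[Problem~5.3]{OT}. We know of no later progress on these questions, and we answer both.

We treat the two statistics together, using the following constants.
\[
\begin{array}{l|c|c|c}
 & c_n & \Lambda & \lambda\\ \hline
\text{descent case} & d_n & 2/\pi & 2\\
\text{peak case} & p_n & 3^{-1/3} & (1+\sqrt5)/2
\end{array}
\]
In the descent case every set is \emph{admissible}. In the peak case a set is admissible if it contains neither $1$ nor two consecutive integers. The distance between sets $I\ne I'$ is $2^{-k}$, where $k$ is the least element of their symmetric difference. In this metric the admissible sets have Hausdorff dimension $\log_2\lambda$. For $q\ge0$ and $0<L\le\Lambda$ define
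\[
\tau(q)=\lim_{n\to\infty}\frac1n\log\sum_{S}\left(\frac{c_n(S)}{n!}\right)^{q},
\qquad
D(L)=\frac1{\log2}\,\inf_{q\ge0}\bigl(\tau(q)-q\log L\bigr),
\]
where $S$ runs over the admissible subsets of $[n-1]$. We will see that the limit exists. Put $D(0)=\log_2\lambda$. Our main theorem says how many sets have each growth rate.

\begin{thm}\label{thm:dimension}
In both cases, let $0\le L\le L'\le\Lambda$. The family of admissible $I$ with $\logr c_n(I)=L$ and $\upgr c_n(I)=L'$ is nonempty and has Hausdorff dimension $D(L')$. In particular, every $L\in[0,3^{-1/3}]$ equals $\gr p_n(I)$ for some $I$.
\end{thm}

The construction in \cite{OT} matches $d_n(I)$ with $L^nn!$ up to a polynomial factor. That factor can be removed at no cost in dimension, and the target need not be exponential.

\begin{thm}\label{thm:tracking}
In both cases, let $(t_n)$ be a positive sequence with $\liminf t_{n+1}/t_n>0$ and $\limsup t_{n+1}/t_n=L<\Lambda$. The family of $I$ with $c_n(I)=\Theta(t_n\,n!)$ is nonempty and has Hausdorff dimension at least $D(L)$. Its dimension equals $D(L)$ if $t_{n+1}/t_n\to L$.
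\end{thm}

For example, $c_n(I)=\Theta(n^bL^nn!)$ has a solution $I$ for every real $b$ and every $L\in(0,\Lambda)$. Proposition~\ref{prop:sharp} shows that $\Theta$ cannot be replaced by asymptotic equivalence here. If only the growth rate matters, one explicit family of sets suffices.

\begin{thm}\label{thm:beatty}
For real $\beta\ge2$ let $I_\beta=\{\lfloor k\beta\rfloor:k\ge1\}$. In both cases, $\gr c_n(I_\beta)$ exists, is continuous in $\beta$, and takes every value in $(0,\Lambda]$.
\end{thm}

Since $I_\beta$ is periodic for rational $\beta$, this contains the density statement of Theorem~\ref{thm:OT}.

Finally, let $\nu$ be the limit as $n\to\infty$ of the uniform distribution on the admissible subsets of $[n]$. In the descent case $\nu$ is fair coin tossing.

\begin{thm}\label{thm:distribution}
In each case there are constants $L_0\in(0,1/\lambda)$ and $\sigma>0$ with the following properties.
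\begin{itemize}
\item[(a)] For $\nu$-almost every $I$ we have $\gr c_n(I)=L_0$. Under $\nu$, the variable $\sqrt n\log(R_n/L_0)$ converges in law to $N(0,\sigma^2)$.
\item[(b)] The function $D$ is continuous. It equals $\log_2\lambda$ on $[0,L_0]$, and decreases strictly on $[L_0,\Lambda]$ to $D(\Lambda)=0$.
\item[(c)] If $L_0<L<\Lambda$, then $\nu(R_n\ge L)=\bigl(2^{D(L)}/\lambda\bigr)^{n+o(n)}$.
\item[(d)] If $0<L<L_0$, then $\nu(R_n\le L)=(L/L_0)^{(\log\lambda+o(1))\,n/\log n}$.
\end{itemize}
\end{thm}

For descents, the existence of $L_0$ and the spectrum on $[L_0,\Lambda]$ confirm the picture predicted in \cite{Luck}. We do not verify the digits computed there.

Several of our tools have a history. Independent uniform variables, monotone conditional densities and integral operators were applied to descent sets by Ehrenborg, Levin and Readdy \cite{ELR}, and further in \cite{BHR,Tarrago}. Dimension formulas of Legendre type are known for quasi-Bernoulli measures \cite{BMP} and for products of nonnegative matrices \cite{FengLau}, and we follow the general pattern of that theory. Our weights are not quasi-Bernoulli, because a long run without descents or peaks is superexponentially unlikely. This is the source of the flat part of $D$ and of the speed $n/\log n$. The algorithm in Section~\ref{sec:existence} is a randomized version of the feedback algorithm of \cite{OT}.

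Section~\ref{sec:def} restates the problem in terms of binary words, and Section~\ref{sec:ineq} collects the inequalities we need. Theorems~\ref{thm:dimension}--\ref{thm:beatty} are proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:distribution} in Section~\ref{sec:distribution}. Section~\ref{sec:conclusion} settles the remaining problem of \cite{OT} and poses new ones.

\section{Definitions and notation}\label{sec:def}

As in \cite{OT}, we identify a set with its indicator word $w=w_1w_2\cdots$ and write $w|_k=w_1\cdots w_k$. The length of a finite word $u$ is $|u|$. The \emph{word} of a sequence of $n$ distinct numbers has length $n-1$. Its $i$th letter is $1$ if $i$ is a descent (in the descent case) or a peak (in the peak case), and $0$ otherwise.

Let $\W_n$ be the set of words of permutations in $\Sn$. These are exactly the admissible words of length $n-1$: to realize an admissible peak set, place the largest values on it and the other values in increasing order. Hence $|\W_n|=\Theta(\lambda^n)$.

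Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. For $u\in\W_n$, let $P(u)=c_n(u)/n!$. This is the probability that $(U_1,\dots,U_n)$ has word $u$. Put
\[
\ell(u)=-\log P(u),\qquad \ell_n(w)=\ell(w|_{n-1}),\qquad h=\log\lambda,\qquad\alpha_*=-\log\Lambda .
\]
Thus $R_n(w)=e^{-\ell_n(w)/n}$, and $\ell_n(w)$ is nondecreasing in $n$. The value $P(0^{n-1})$ is $1/n!$ in the descent case and $2^{n-1}/n!$ in the peak case. So in both cases
\begin{equation}\label{eq:zeros}
\ell(0^n)\sim n\log n .
\end{equation}

The two cases can be handled together because in both of them an occurrence of $01$ marks a peak. More precisely, the definitions give the following rule.
\begin{itemize}
\item[$(*)$] Let $|u|=i-2$. A sequence $(a_1,\dots,a_n)$ has word $u\,01\,v$ if and only if $(a_1,\dots,a_{i-1})$ has word $u$, $(a_{i+1},\dots,a_n)$ has word $v$, and $a_{i-1}<a_i>a_{i+1}$.
\end{itemize}

An \emph{arch} is an admissible word that begins with $01$ and contains no other occurrence of $01$. The arches are the words $01^i0^j$ with $i\ge1$ and $j\ge0$ in the descent case, and the words $010^j$ in the peak case. We write $b_g=010^{g-2}$ for $g\ge2$. A \emph{chain} is a concatenation of finitely many arches, possibly none. Every admissible word beginning with $01$ is a chain in exactly one way. For instance, the descent word $011001010$ has arches $0110$, $01$ and $010$.

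For a nonempty chain $x$, define $x'$ by $x=01x'$. With $n=|x|$ and $s,t\in[0,1]$, put
\[
K_x(s,t)=\Prob\bigl((U_1,\dots,U_{n-1})\text{ has word }x',\ U_1<s,\ U_{n-1}<t\bigr).
\]
This is the probability of seeing $x'$ between two peaks of heights $s$ and $t$. The \emph{cost} of $x$ is
\[
\Phi(x)=-\log\int_0^1\!\!\int_0^1K_x(s,t)\,ds\,dt,
\]
and the empty chain has cost $0$. For example, $K_{01}(s,t)=\min(s,t)$, so $\Phi(01)=\log3$.

\section{Inequalities}\label{sec:ineq}

This section shows that $\ell$ and $\Phi$ are nearly additive under concatenation. We then use this to count the words whose probability exceeds a given threshold.

\subsection{Gluing words and cutting chains}

For descents, the first lemma comes from the identity in \cite[Lem.~3.1]{OT}.

\begin{lem}\label{lem:glue}
For $u\in\W_m$ and $v\in\W_n$, let $u*v$ be the set of words of the permutations in $\mathfrak S_{m+n}$ whose first $m$ entries have word $u$ and whose last $n$ entries have word $v$. These sets partition $\W_{m+n}$, and each has at most three elements. If $u\circ v$ denotes a most probable element of $u*v$, then
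\[
\tfrac13P(u)P(v)\le P(u\circ v)\le P(u)P(v).
\]
\end{lem}

\begin{proof}
The word of a permutation determines $u$ and $v$. Conversely, $u$ and $v$ determine all of its letters except letter $m$ in the descent case, and except letters $m$ and $m+1$ in the peak case. In the peak case those two letters cannot both be $1$. Finally, independence gives $\sum_{y\in u*v}P(y)=P(u)P(v)$.
\end{proof}

We use Chebyshev's integral inequality: $\int_0^1fg\ge\int_0^1f\int_0^1g$ whenever $f$ and $g$ are nondecreasing.

\begin{lem}\label{lem:cost}
Let $x,y,v$ be chains, and let $z$ be a finite admissible word.
\begin{itemize}
\item[(a)] $0\le\Phi(x)\le\log\bigl((|x|+1)!\bigr)$.
\item[(b)] $\Phi(xy)\le\Phi(x)+\Phi(y)$.
\item[(c)] If $y$ is nonempty, then $\Phi(xyv)\ge\Phi(x)+\ell(y')+\Phi(v)$.
\item[(d)] $\Phi(x)\le\ell(zx01)\le\Phi(x)+C_z$, where $C_z=\log\bigl(2(|z|+2)!\bigr)$.
\end{itemize}
\end{lem}

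\begin{proof}
(a) For nonempty $x$, the number $e^{-\Phi(x)}$ is the probability of a nonempty set of relative orders of $|x|+1$ independent uniform variables.

(b) We may assume that $x$ and $y$ are nonempty. Since $(xy)'=x'01y'$, rule $(*)$ gives
\begin{equation}\label{eq:compose}
K_{xy}(s,t)=\int_0^1K_x(s,r)K_y(r,t)\,dr .
\end{equation}
Both $\int K_x(s,r)\,ds$ and $\int K_y(r,t)\,dt$ are nondecreasing in $r$, so Chebyshev's inequality applies.

(c) Expand $K_{xyv}$ by \eqref{eq:compose}, omitting any empty factor, and use the bound $K_y\le P(y')$.

(d) Let $A_z(s)$ be the probability that $(U_1,\dots,U_{|z|+1})$ has word $z$ and last entry below $s$. Then $A_z$ is nondecreasing and at most $1$, and $\int A_z\ge1/(|z|+2)!$. For nonempty $x$, rule $(*)$ gives
\[
P(zx01)=\int_0^1\!\!\int_0^1A_z(s)K_x(s,t)\,t\,ds\,dt .
\]
This is at most $e^{-\Phi(x)}$. By Chebyshev's inequality in each variable, it is at least $\frac12e^{-\Phi(x)}\int A_z$. For empty $x$, use $P(z01)=\int A_z(s)\,s\,ds$ in the same way.
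\end{proof}

As an illustration of (b), we have $e^{-\Phi(0101)}=\int_0^1(r-r^2/2)^2\,dr=2/15$, while $e^{-2\Phi(01)}=1/9$.

We record two consequences. First, suppose that $a$ is the last arch of $x$ or the first arch of $y$. Then
\begin{equation}\label{eq:junction}
0\le\Phi(x)+\Phi(y)-\Phi(xy)\le\Phi(a).
\end{equation}
Indeed, if $y=av$, then (c) and (b) give $\Phi(xy)\ge\Phi(x)+\Phi(v)\ge\Phi(x)+\Phi(y)-\Phi(a)$. The other case is symmetric. Second, if $x$ and $y$ are chains and the admissible word $w$ begins with $zxy01$, then (d) gives
\begin{equation}\label{eq:sandwich}
\Phi(x)\le\ell_n(w)\le\Phi(xy)+C_z\qquad\text{for }|zx|+3\le n\le|zxy|+3 .
\end{equation}

The next lemma turns arbitrary words into chains.

\begin{lem}\label{lem:pad}
There is an injection $u\mapsto\hat u$ from $\W_n$ to the chains of length $n+3$ such that $\ell(u)\le\Phi(\hat u)\le\ell(u)+5$.
\end{lem}

\begin{proof}
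We have $01\in\W_3$ and $P(01)=1/3$. The word $(01\circ u)\circ01$ begins and ends with $01$, so it equals $\hat u01$ for a chain $\hat u$ of length $n+3$. By Lemma~\ref{lem:glue}, $\hat u$ determines $u$, and $P(u)/81\le P(\hat u01)\le P(u)/9$. Now apply Lemma~\ref{lem:cost}(d) with $z$ empty, so that $C_z=\log4$.
\end{proof}

\subsection{Words of nearly maximal probability}

Here the two cases need separate arguments. A \emph{defect} of a descent word is a maximal run of equal letters of length at least $2$. A \emph{defect} of a peak word is a pair of successive $1$'s whose distance is not $3$.

\begin{lem}\label{lem:defect}
There are constants $C$ and $\kappa<1$ such that every $u\in\W_n$ with $j$ defects satisfies $P(u)\le C\Lambda^n\kappa^j$. Moreover, $\max_{u\in\W_n}P(u)=\Theta(\Lambda^n)$.
\end{lem}

\begin{proof}
All norms are operator norms on $L^2[0,1]$.

\emph{Descents.} Let $Vf(t)=\int_0^tf$ be the Volterra operator, which has norm $2/\pi$ \cite[Problem~188]{Halmos}. Integrating out one variable at a time gives $P(u)=\langle T_{n-1}\cdots T_11,1\rangle$, where $T_i=V$ if $u_i=0$ and $T_i=V^*$ if $u_i=1$. The Hilbert--Schmidt bound gives $\|V^2\|\le12^{-1/2}<(2/\pi)^2$. Hence $\|V^r\|\le\kappa(2/\pi)^r$ for all $r\ge2$, with $\kappa=\pi^2/(4\sqrt{12})$. Multiplying over the runs of $u$ proves the upper bound. The alternating word shows that the maximum has order $\Lambda^n$.

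\emph{Peaks.} We have $P(0^i)=O(\Lambda^i)$, so we may assume that $u$ contains a $1$. Write $u=0^i\,b_{g_1}\cdots b_{g_k}\,01\,0^{i'}$, where $g_1,\dots,g_k$ are the distances between successive $1$'s. By $(*)$ and \eqref{eq:compose},
\[
P(u)\le P(0^i)P(0^{i'})\prod_{r=1}^k\|K_{b_{g_r}}\| .
\]
The kernel $K_{b_2}=\min(s,t)$ has Hilbert--Schmidt norm $6^{-1/2}<\Lambda^2$.

Now let $g\ge3$. Raising $U_1$ or $U_{g-1}$ cannot create a peak in $(U_1,\dots,U_{g-1})$. So conditioning on $U_1<s$ and $U_{g-1}<t$ cannot increase the probability of having no peak. That is, $K_{b_g}(s,t)\le st\,2^{g-2}/(g-1)!$, and therefore
\[
\Lambda^{-g}\|K_{b_g}\|\le\frac{3^{g/3}\,2^{g-2}}{3\,(g-1)!}.
\]
The right side equals $1$ at $g=3$. Passing from $g$ to $g+1$ multiplies it by $2\cdot3^{1/3}/g\le2\cdot3^{-2/3}<1$. This proves the upper bound.

Finally, $K_{b_3}=st$, so \eqref{eq:compose} gives $\Phi(b_3^k)=k\log3+O(1)$. By \eqref{eq:sandwich}, the prefixes of $b_3b_3\cdots$ show that the maximum has order $\Lambda^n$.
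\end{proof}

\subsection{Counting words}

Let $Z_n(q)=\sum_{u\in\W_n}P(u)^q$ for $q\ge0$. Lemma~\ref{lem:glue} gives $Z_{m+n}(q)\le3Z_m(q)Z_n(q)$. By Fekete's lemma, $\tau(q)=\lim\frac1n\log Z_n(q)$ exists, and
\begin{equation}\label{eq:fekete}
\log Z_m(q)\ge m\tau(q)-\log3\qquad\text{for all }m .
\end{equation}
For $\alpha\ge\alpha_*$ put
\[
s(\alpha)=\inf_{q\ge0}\bigl(q\alpha+\tau(q)\bigr),\qquad N_n(\alpha)=\#\{u\in\W_n:\ell(u)\le\alpha n\}.
\]
Thus $D(L)=s(-\log L)/\log2$.

We use Cram\'er's theorem \cite{DZ} in the following form. If $Y,Y_1,Y_2,\dots$ are i.i.d.\ with finite support and $a>\min Y$, then
\[
\frac1k\log\Prob(Y_1+\dots+Y_k\le ka)\longrightarrow\inf_{q\ge0}\bigl(qa+\log\E e^{-qY}\bigr).
\]

\begin{prop}\label{prop:count}
On $[\alpha_*,\infty)$ the function $s$ is continuous, concave and nondecreasing, with $s(\alpha_*)=0$ and $s\le h$. For every $\alpha>\alpha_*$ we have $\frac1n\log N_n(\alpha)\to s(\alpha)$.
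\end{prop}

\begin{proof}
A descent word of known length is determined by its first letter and the endpoints of its defects. A peak word of known length is determined by its first and last $1$ and the endpoints of its defects. So at most $2n^2\binom nj^2$ words in $\W_n$ have $j$ defects. Since $\sum_j\binom nj^2\kappa^{qj}\le(1+\kappa^{q/2})^{2n}$, Lemma~\ref{lem:defect} gives
\[
0\le q\alpha_*+\tau(q)\le2\log(1+\kappa^{q/2}).
\]
Hence $s(\alpha_*)=0$. Also $s\le\tau(0)=h$. As an infimum of nondecreasing affine functions, $s$ is concave, nondecreasing and upper semicontinuous. It is therefore continuous, including at $\alpha_*$.

The inequality $N_n(\alpha)\le e^{q\alpha n}Z_n(q)$ gives $\limsup\frac1n\log N_n(\alpha)\le s(\alpha)$.

For the lower bound, fix $\alpha_1\in(\alpha_*,\alpha)$. Take $m$ so large that $\min_{\W_m}\ell<\alpha_1m$ and $\alpha_1m+\log3<\alpha m$. By Cram\'er's theorem and \eqref{eq:fekete}, the number of tuples $(u_1,\dots,u_k)\in\W_m^k$ with $\sum\ell(u_i)\le k\alpha_1m$ is at least
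\[
\exp\bigl(k(ms(\alpha_1)-\log3)+o(k)\bigr).
\]
Write $n=km+r$ with $1\le r\le m$. Gluing from left to right sends these tuples to distinct words $u_1\circ\dots\circ u_k\circ0^{r-1}\in\W_n$. Each of these words has $\ell\le k(\alpha_1m+\log3)+\log m!$, which is at most $\alpha n$ for large $n$. Thus $\liminf\frac1n\log N_n(\alpha)\ge s(\alpha_1)-(\log3)/m$. Let $m\to\infty$, and then let $\alpha_1\to\alpha$.
\end{proof}

\section{Words with prescribed growth}\label{sec:existence}

In this section we prove Theorems~\ref{thm:dimension}, \ref{thm:tracking} and~\ref{thm:beatty}. Lower bounds on dimension come from the mass distribution principle \cite[Ch.~4]{Falconer}, in this form: if a random infinite word always lies in a family $\mathcal F$, and each prefix of length $n$ has probability at most $e^{-\rho n+o(n)}$ uniformly, then $\mathcal F$ has Hausdorff dimension at least $\rho/\log2$.

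\subsection{An algorithm that follows a target}

Fix $\alpha_*<\alpha\le\alpha'<\infty$ and $\epsilon>0$. We need many cheap chains and one very expensive chain.

For the cheap chains, choose $\alpha_1\in(\alpha_*,\alpha)$ with $s(\alpha_1)>s(\alpha)-\epsilon/2$. Apply Lemma~\ref{lem:pad} to the words counted by $N_{m-3}(\alpha_1)$. By Proposition~\ref{prop:count}, for large $m$ we obtain a nonempty set $\U$ of chains of length $m$ such that
\[
\Phi(y)\le\alpha m\quad(y\in\U),\qquad\log|\U|\ge(s(\alpha)-\epsilon/2)\,m .
\]
For the expensive chain, choose $\eta\in(0,1)$ with $\eta h\le\epsilon/2$. By \eqref{eq:zeros}, there is $g$ with $\ell(0^{g-2})\ge\alpha'g/\eta$. We use $b_g$.

\medskip
\begin{algorithm}[H]
\KwData{a chain $x_0$, and a function $f$ with $f(|x_0|)=\Phi(x_0)$ and $\alpha\le f(n+1)-f(n)\le\alpha'$ for all $n\ge|x_0|$}
\KwResult{random chains $x_1,x_2,\dots$, each extending the one before}
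\For{$k=0,1,2,\dots$}{
\eIf{$\Phi(x_k)\ge f(|x_k|)$}{$x_{k+1}\gets x_ky$, with $y$ chosen uniformly from $\U$\;}{$x_{k+1}\gets x_kb_g$\;}}
\caption{Following the target $f$}
\end{algorithm}
\medskip

\begin{lem}\label{lem:algorithm}
There is a constant $C$, depending on $\alpha,\alpha',\epsilon$ but not on $x_0$ or $f$, such that the following hold for all $k$.
\begin{itemize}
\item[(a)] $|x_{k+1}|-|x_k|\le C$ and $|\Phi(x_k)-f(|x_k|)|\le C$.
\item[(b)] Each possible history $(x_1,\dots,x_k)$ has probability at most $e^{C-(s(\alpha)-\epsilon)N}$, where $N=|x_k|-|x_0|$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Every step adds $m$ or $g$ letters. Let $\Delta_k=\Phi(x_k)-f(|x_k|)$, so that $\Delta_0=0$. We apply Lemma~\ref{lem:cost}.

Appending $y\in\U$ raises $\Phi$ by an amount in $[0,\alpha m]$, and raises $f$ by an amount in $[\alpha m,\alpha'm]$. So when $\Delta_k\ge0$, the difference $\Delta_{k+1}-\Delta_k$ lies in $[-\alpha'm,0]$.

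Appending $b_g$ raises $\Phi$ by an amount in $[\alpha'g/\eta,\log((g+1)!)]$, and raises $f$ by an amount in $[0,\alpha'g]$. So when $\Delta_k<0$, the difference lies in $[0,\log((g+1)!)]$.

By induction, $-\alpha'm\le\Delta_k\le\log((g+1)!)$ for all $k$.

(b) We may assume $s(\alpha)>\epsilon$. Suppose that $N'$ of the $N$ new letters belong to steps that appended $b_g$. No step lowers $\Phi$, so by (a),
\[
\alpha'N'/\eta\le\Phi(x_k)-\Phi(x_0)\le\alpha'N+O(1).
\]
Thus $N'\le\eta N+O(1)$. The history has probability $|\U|^{-(N-N')/m}$, and $(s(\alpha)-\epsilon/2)(1-\eta)\ge s(\alpha)-\epsilon$.
\end{proof}

The length of each step is determined by the preceding history. Hence a prefix of the infinite output word determines all the steps completed within it, and (b) also bounds the probability of that prefix.

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Use the conventions $-\log0=\infty$ and $s(\infty)=h$. We have $s(\alpha)\to h$ as $\alpha\to\infty$. Indeed, fewer than half of the words in $\W_n$ can have $\ell(u)>\alpha n$ once $\alpha>\alpha_0$ and $n$ is large, after adjusting the constant factor in $|\W_n|=\Theta(\lambda^n)$ as in \eqref{eq:nucount}; precisely, $s(\alpha)=h$ for $\alpha>\alpha_0$ by the proof of Theorem~\ref{thm:distribution}(b), which does not use the present section.

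\emph{Upper bound.} If $L'=0$, the bound is the dimension of the whole space. Otherwise, let $\alpha>-\log L'$. If $\upgr c_n(w)=L'$, then for infinitely many $n$ the prefix $w|_{n-1}$ is one of the $N_n(\alpha)$ words with $\ell\le\alpha n$. By Proposition~\ref{prop:count}, the series $\sum_nN_n(\alpha)2^{-dn}$ converges when $d>s(\alpha)/\log2$. So the dimension is at most $s(\alpha)/\log2$. Now let $\alpha$ decrease to $-\log L'$.

\emph{Existence and lower bound.} Choose $\alpha_j\in(\alpha_*,\infty)$, for $j\ge1$, with $\alpha_{2j}\to-\log L$ and $\alpha_{2j+1}\to-\log L'$. Let $C_j$ be the constant of Lemma~\ref{lem:algorithm} for $\alpha=\alpha'=\alpha_j$ and $\epsilon=1/j$. Enlarge these constants so that $C_j\ge\max(1,\alpha_j)$ and $C_{j+1}\ge C_j$. Put $B_j=C_1^2+\dots+C_{j+2}^2$ and $n_0=0$, and choose integers $n_j\ge jB_j(n_{j-1}+1)$.

We build a random word $w$ in stages, starting from the empty chain. In stage $j$, run Algorithm~1 from the current chain $x$ with $f(n)=\Phi(x)+\alpha_j(n-|x|)$. Stop as soon as the length is at least $n_j$. The stage then ends within $C_j$ letters of $n_j$.

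Let $F$ be the continuous function with $F(0)=0$ and slope $\alpha_j$ on $[n_{j-1},n_j]$. By Lemma~\ref{lem:algorithm}(a), stage $i$ contributes $O(C_i^2)$ to the difference between $\Phi$ and $F$. So for $n_{j-1}\le n\le n_j$, inequality \eqref{eq:sandwich} gives
\[
\ell_n(w)=F(n)+O(B_{j-1})=F(n)+o(n).
\]
We have $|F(n_j)-\alpha_jn_j|\le C_jn_{j-1}\le n_j/j$, and $F(n)/n$ is monotone on each interval $[n_{j-1},n_j]$. Therefore $\liminf\ell_n(w)/n=-\log L'$ and $\limsup\ell_n(w)/n=-\log L$. So every outcome has the required growth rates.

Multiplying the bounds of Lemma~\ref{lem:algorithm}(b) over the stages shows that a prefix of length $n$ has probability at most
\[
\exp\Bigl(o(n)-\sum_{i\ge1}\bigl(s(\alpha_i)-1/i\bigr)\,\bigl|[n_{i-1},n_i]\cap[0,n]\bigr|\Bigr),
\]
where $|\cdot|$ denotes the length of an interval. Since $s$ is continuous and nondecreasing, $\liminf s(\alpha_i)=s(-\log L')$. The mass distribution principle now gives dimension at least $D(L')$.
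\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tracking}]
Fix $\alpha\in(\alpha_*,-\log L)$ and $\epsilon>0$. For a suitable $\alpha'$, the increments of $-\log t_n$ eventually lie in $[\alpha,\alpha']$. So there is a function $f(n)=-\log t_n+O(1)$ with $f(0)=0$ whose increments all lie in $[\alpha,\alpha']$.

Run Algorithm~1 from the empty chain. By Lemma~\ref{lem:algorithm}(a) and \eqref{eq:sandwich}, every outcome satisfies $\ell_n(w)=f(n)+O(1)$. This says that $c_n(w)=\Theta(t_nn!)$. By Lemma~\ref{lem:algorithm}(b), the family has dimension at least $(s(\alpha)-\epsilon)/\log2$. Let $\alpha\to-\log L$ and $\epsilon\to0$.

If $t_{n+1}/t_n\to L$, then every member of the family has growth rate $L$, and Theorem~\ref{thm:dimension} gives the matching upper bound.
\end{proof}

We now show that bounded oscillation cannot be avoided.

\begin{prop}\label{prop:sharp}
For $0<L<\Lambda$, there is no admissible $w$ for which $c_{n+1}(w)/((n+1)c_n(w))\to L$. In particular, $c_n(w)\sim Cn^bL^nn!$ is impossible for constants $C>0$ and $b$.
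\end{prop}

\begin{proof}
The ratio equals $P(w|_n)/P(w|_{n-1})$, which is the conditional probability of the next letter. Suppose that it tends to $L$, so that $\gr c_n(w)=L$. By Lemma~\ref{lem:glue} and \eqref{eq:zeros}, and by symmetry for a tail of $1$'s, the word $w$ is not eventually constant.

In the peak case every $1$ must be followed by $0$. So the ratio equals $1$ infinitely often, a contradiction.

In the descent case, $w$ is not eventually alternating, since otherwise \eqref{eq:sandwich} would give $L=2/\pi$. So $001$ or $110$ occurs infinitely often, and by symmetry we may assume that $001$ does. Condition on a word ending in $00$. The density $\rho(t)$ of the last entry is then the integral from $0$ of a nonnegative nondecreasing function, so $\rho(t)/t$ is nondecreasing. Hence the mean of $\rho$ is at least that of the density $2t$, namely $2/3$. This mean is the probability that the next letter is $1$. Thus $L\ge2/3>2/\pi$, a contradiction.
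\end{proof}

\subsection{Beatty sets}

\begin{proof}[Proof of Theorem~\ref{thm:beatty}]
Fix an integer $B>2$, restrict to $\beta\in[2,B]$, and put $c=\log((B+1)!)$. For real $\theta$ define
\[
F_k(\beta,\theta)=\Phi(b_{g_1}\cdots b_{g_k}),\qquad g_i=\lfloor\theta+i\beta\rfloor-\lfloor\theta+(i-1)\beta\rfloor .
\]
This is a step function of $\theta$ with period $1$. The word of $I_\beta$ is $0^{\lfloor\beta\rfloor-2}b_{g_1}b_{g_2}\cdots$ with $\theta=\beta$. By \eqref{eq:sandwich}, if $F_k(\beta,\beta)/k$ tends to a limit $G(\beta)$, then $\gr c_n(I_\beta)=e^{-G(\beta)/\beta}$.

Each arch here has cost at most $c$. By \eqref{eq:junction}, cutting a chain between two arches changes the total cost by at most $c$. Fix $m$, cut after every $m$th arch, and average over the $m$ possible positions of the first cut. This gives
\[
\Bigl|F_k(\beta,\beta)-\frac1m\sum_{i=1}^kF_m(\beta,i\beta)\Bigr|\le\frac{ck}m+O(cm).
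\]
As $k\to\infty$, we have
\[
\frac1k\sum_{i=1}^kF_m(\beta,i\beta)\longrightarrow H_m(\beta):=\int_0^1F_m(\beta,\theta)\,d\theta .
\]
For irrational $\beta$ this follows from the equidistribution of $i\beta$ modulo $1$. For rational $\beta$ with reduced denominator $d$, the function $F_m(\beta,\cdot)$ is constant on each interval $[j/d,(j+1)/d)$, and $i\beta$ cycles through the left endpoints modulo $1$.

Thus every limit point of $F_k(\beta,\beta)/k$ is within $c/m$ of $H_m(\beta)/m$. So $G(\beta)$ exists, and $H_m/m\to G$ uniformly on $[2,B]$.

Given $\beta_0$, for all but finitely many $\theta\in[0,1]$ the function $F_m(\cdot,\theta)$ is constant near $\beta_0$. By bounded convergence, $H_m$ is continuous. Hence $G$ is continuous.

Lemma~\ref{lem:cost}(c) gives $F_k\ge\sum_i\ell(0^{g_i-2})$. So $G(\beta)/\beta\to\infty$ as $\beta\to\infty$, by \eqref{eq:zeros}. The growth rate is $\Lambda$ at $\beta=2$ in the descent case and at $\beta=3$ in the peak case, and it never exceeds $\Lambda$, by Lemma~\ref{lem:defect} and its proof. The intermediate value theorem completes the proof.
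\end{proof}

\section{Random words}\label{sec:distribution}

This section proves Theorem~\ref{thm:distribution}, using only Sections~\ref{sec:def} and~\ref{sec:ineq}.

Let $\nu[u]$ be the probability that the random word begins with a given nonempty admissible word $u$. Counting extensions shows that $\nu[u]=\lambda^{-|u|}$, except that $\nu[u]=\lambda^{1-|u|}$ in the peak case when $u$ ends in $0$. In particular,
\begin{equation}\label{eq:nucount}
\nu(\ell_n\le\alpha n)=\Theta\bigl(\lambda^{-n}N_n(\alpha)\bigr).
\end{equation}
Almost surely $w=zX_1X_2\cdots$, where $z$ contains no $01$ and the $X_i$ are arches. For a chain $x$ we have $\nu[zx01]=\nu[z01]\lambda^{-|x|}$. Hence $z,X_1,X_2,\dots$ are independent, and $\Prob(X_i=a)=\lambda^{-|a|}$ for every arch $a$. Put
\[
T_k=|X_1\cdots X_k|,\qquad\Phi_k=\Phi(X_1\cdots X_k),\qquad\mu=\E|X_1| .
\]
There are fewer than $g$ arches of length $g$, and only $g+1$ words of length $g$ avoid $01$. So $\E e^{\theta|X_1|}$ and $\E e^{\theta|z|}$ are finite for $\theta<h$. By Lemma~\ref{lem:cost}(a), each $\Phi_k$ has finite moments of all orders.

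\subsection{The typical growth rate}

By Lemma~\ref{lem:cost}(b), the cost is a nonnegative, integrable, subadditive function of an i.i.d.\ sequence. Kingman's theorem \cite{Kingman} states that in this situation $\Phi_k/k$ converges almost surely to $\gamma=\inf_k\E\Phi_k/k=\lim_k\E\Phi_k/k$.

Discard every $(m+1)$st arch and apply Lemma~\ref{lem:cost}(c). This shows that
\begin{equation}\label{eq:discard}
\Phi_{k(m+1)}\text{ is at least a sum of $k$ independent copies of }\Phi_m .
\end{equation}
Taking expectations and letting $k\to\infty$, we obtain
\begin{equation}\label{eq:mean}
\gamma m\le\E\Phi_m\le\gamma(m+1).
\end{equation}
Define $\alpha_0=\gamma/\mu$ and $L_0=e^{-\alpha_0}>0$. Since $T_k/k\to\mu$ almost surely, \eqref{eq:sandwich} gives $\ell_n(w)/n\to\alpha_0$ almost surely.

For the fluctuations, put $Y(x)=\Phi(x)-\alpha_0|x|$ and $Y_k=Y(X_1\cdots X_k)$. Then $0\le\E Y_k\le\gamma$, and $Y_k/k\to0$ almost surely.

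We use the Efron--Stein inequality \cite[Thm.~3.1]{BLM}. It says that if $Q$ is a square-integrable function of independent variables, and $Q_i$ does not depend on the $i$th of them, then $\Var Q\le\sum_i\E(Q-Q_i)^2$.

\begin{lem}\label{lem:clt}
There is $\sigma_0>0$ such that $Y_k/\sqrt k$ converges in law to $N(0,\sigma_0^2)$.
\end{lem}

\begin{proof}
Fix $m$. Divide $X_1,\dots,X_k$ into consecutive groups $y_1,y_2,\dots$ of $m$ arches each, where the last group may be shorter. Let $Q=\sum_iY(y_i)-Y_k$.

Write the whole chain as $xy_iv$. Two applications of \eqref{eq:junction} give
\[
Y_k=Y(x)+Y(y_i)+Y(v)-e_i,
\]
where $e_i$ is nonnegative and at most the sum of the costs of the first and last arches of $y_i$. Thus $Q-e_i$ does not depend on $y_i$, and
\[
\Var Q\le4(k/m+1)\,\E\Phi_1^2 .
\]
Put $v_k=(\Var Y_k/k)^{1/2}$. It follows that $\limsup_k|v_k-v_m|=O(m^{-1/2})$, so $v_k$ converges to some $\sigma_0$. It also follows that, for large $k$, the variable $(Y_k-\E Y_k)/\sqrt k$ is within $O(m^{-1/2})$ in $L^2$ of $\sum_i(Y(y_i)-\E Y(y_i))/\sqrt k$. The latter converges in law to $N(0,v_m^2)$ by the classical central limit theorem. Letting $m\to\infty$ proves the convergence.

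It remains to show that $\sigma_0>0$. For any chains $x$ and $v$, Lemma~\ref{lem:cost} gives
\[
Y(xb_gv)-Y(xb_2v)\ge\ell(0^{g-2})-\log3-\alpha_0g .
\]
By \eqref{eq:zeros}, we can fix $g$ so that the right side is at least $1$. Then $\E[Y_k\mid X_i=b_g]-\E[Y_k\mid X_i=b_2]\ge1$ for all $i\le k$. So $\Var\E[Y_k\mid X_i]$ is at least a positive constant independent of $i$ and $k$. The centered conditional expectations are orthogonal projections of $Y_k-\E Y_k$ onto mutually orthogonal subspaces. Hence $\Var Y_k\ge\sum_i\Var\E[Y_k\mid X_i]$, and $\sigma_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distribution}(a)]
Almost sure convergence was shown above. For large $n$, let $J$ be the largest index with $|z|+T_J+3\le n$. Finite second moments imply that $\max_{i\le n+1}(|X_i|+\Phi(X_i))=o(\sqrt n)$ almost surely. So \eqref{eq:sandwich} and Lemma~\ref{lem:cost}(b) give
\[
\ell_n(w)-\alpha_0n=Y_J+o(\sqrt n)\qquad\text{almost surely}.
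\]
Fix $M$ and put $k=\lfloor n/\mu-M\sqrt n\rfloor$. By the central limit theorem for $T_k$, the event $k\le J\le k+3M\sqrt n$ has limiting probability as close to $1$ as we wish, if $M$ is large. On this event, \eqref{eq:junction} gives
\[
|Y_J-Y_k|\le\Phi(X_{k+1})+\max_{i\le3M\sqrt n}|Y(X_{k+1}\cdots X_{k+i})| .
\]
The maximum has the same law as $\max_{i\le3M\sqrt n}|Y_i|$, which is $o(\sqrt n)$ almost surely. By Lemma~\ref{lem:clt}, $(\ell_n-\alpha_0n)/\sqrt n$ therefore converges in law to $N(0,\sigma^2)$, with $\sigma^2=\sigma_0^2/\mu$.

Finally, suppose that $\alpha_0\le h$. Since $\sigma>0$, a positive proportion of the words in $\W_n$ would have $P(u)\ge\lambda^{-n}e^{\sqrt n}$. This contradicts $\sum_{u\in\W_n}P(u)=1$. Hence $L_0<1/\lambda$.
\end{proof}

\subsection{Large deviations}

\begin{proof}[Proof of Theorem~\ref{thm:distribution}(b) and (c)]
By \eqref{eq:nucount} and Proposition~\ref{prop:count},
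\[
\nu(\ell_n\le\alpha n)=e^{(s(\alpha)-h)n+o(n)}\qquad(\alpha>\alpha_*).
\]
This proves (c). For $\alpha>\alpha_0$ the probability tends to $1$, so $s(\alpha)=h$.

Note that $\alpha_0>h>\alpha_*$, and let $\alpha_*<\alpha<\alpha_0$. Choose $c<1/\mu$ and $m$ with $c\gamma m/(m+1)>\alpha$, and put $k=\lfloor cn/(m+1)\rfloor$. We apply Chernoff's bound to $|z|+T_{k(m+1)}$ and to the sum in \eqref{eq:discard}. Outside an event of exponentially small probability,
\[
|z|+T_{k(m+1)}+3\le n\qquad\text{and}\qquad\Phi_{k(m+1)}>\alpha n .
\]
These inequalities imply $\ell_n>\alpha n$, by Lemma~\ref{lem:cost}(d). So $s(\alpha)<h$.

A concave nondecreasing function that is constant on an interval stays constant to the right of it. Hence $s$ is strictly increasing on $[\alpha_*,\alpha_0]$. Together with Proposition~\ref{prop:count}, this proves (b).
\end{proof}

The other tail is much heavier, because one run of length about $n/\log n$ is enough to change the growth rate.

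\begin{proof}[Proof of Theorem~\ref{thm:distribution}(d)]
Put $\delta=\log(L_0/L)>0$ and $\rho_n=\nu(\ell_n\ge(\alpha_0+\delta)n)$. We must show that $\log\rho_n\sim-h\delta n/\log n$. Fix $\epsilon>0$.

\emph{Lower bound.} Let $g=\lceil(\delta+2\epsilon)n/\log n\rceil$. By (a), there are $\Theta(\lambda^{n-g})$ words $u\in\W_{n-g}$ with $\ell(u)\ge(\alpha_0-\epsilon)n$. By Lemma~\ref{lem:glue} and \eqref{eq:zeros}, the words $u\circ0^{g-1}\in\W_n$ are distinct and have $\ell\ge(\alpha_0+\delta)n$ for large $n$. So $\log\rho_n\ge-hg-O(1)$. Now let $\epsilon\to0$.

\emph{Upper bound.} A chain of length $n+3$ with $k$ arches equals $X_1\cdots X_k$ with probability $\lambda^{-n-3}$. So Lemma~\ref{lem:pad} gives a constant $C$ such that
\begin{equation}\label{eq:tail}
\rho_n\le C\sum_{k\ge1}\Prob\bigl(T_k=n+3,\ \Phi_k\ge(\alpha_0+\delta)n\bigr).
\end{equation}
Let $k_1=\lceil(1+\epsilon)n/\mu\rceil$. The terms with $k>k_1$ sum to at most $\Prob(T_{k_1}\le n+3)$, which is exponentially small in $n$.

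For the other terms, fix $m\ge1$ and $\theta\in(0,h)$, and put $q=\theta/\log(n+4)$. Let $r\le m$. If $T_r\le n+3$, then $q\Phi_r\le\theta(T_r+1)$ by Lemma~\ref{lem:cost}(a). Using \eqref{eq:mean} and the inequality $e^y\le1+y+y^2e^y$ for $y\ge0$, we get
\begin{align*}
\E\bigl[e^{q\Phi_r};\,T_r\le n+3\bigr]
&\le1+q\,\E\Phi_r+q^2\,\E\bigl[\Phi_r^2e^{\theta(T_r+1)}\bigr]\\
&\le\exp\bigl(q\gamma(m+1)+O(q^2)\bigr).
\end{align*}
The last expectation on the first line is finite because $\theta<h$.

For $k\le k_1$, split the $k$ arches into at most $k_1/m+1$ consecutive groups of at most $m$ arches. The groups are independent, and their costs sum to at least $\Phi_k$. When $T_k=n+3$, each group has length at most $n+3$. By Markov's inequality, the $k$th term of \eqref{eq:tail} is at most
\[
\exp\Bigl(-qn\bigl(\alpha_0+\delta-(1+\epsilon)(1+1/m)\alpha_0+o(1)\bigr)\Bigr),
\]
uniformly in $k\le k_1$. Sum over these $O(n)$ values of $k$. Letting $\epsilon\to0$, $m\to\infty$ and $\theta\to h$ gives $\limsup\frac{\log n}n\log\rho_n\le-h\delta$.
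\end{proof}

\section{Conclusions}\label{sec:conclusion}

One problem from \cite{OT} remains. For $X\subseteq\NN\times\NN$, let $d_{X,n}(I)$ count the $\pi\in\Sn$ for which $\{i:(\pi_i,\pi_{i+1})\in X\}=I\cap[n-1]$. Problem~5.2 of \cite{OT} asks for all possible growth rates of these numbers. It has a short answer.

\begin{prop}
The limits $\lim_n(d_{X,n}(I)/n!)^{1/n}$, over all $X$ and $I$ for which they exist, form the interval $[0,1]$.
\end{prop}

\begin{proof}
No other value is possible, and ordinary descents give $[0,2/\pi]$. Let $0\le a\le1/2$, and choose $A\subseteq\NN$ with $|A\cap[n]|=\lfloor an\rfloor$ for all $n$. Take $X=A\times A$ and $I=\emptyset$. We are then counting permutations with no two adjacent entries in $A$. With $k=\lfloor an\rfloor$, their proportion is $\binom{n-k+1}k/\binom nk$. By Stirling's formula, the growth rate is $(1-a)^{2(1-a)}/(1-2a)^{1-2a}$, where $0^0=1$. This is continuous in $a$, equals $1$ at $a=0$, and equals $1/2$ at $a=1/2$. Since $1/2<2/\pi$, all of $[0,1]$ is covered.
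\end{proof}

The bounds \eqref{eq:mean} determine $L_0$ to any desired accuracy, but we have no closed form for it. We also have not proved any smoothness of $D$.

\begin{prob}
Is $D$ real analytic on $(L_0,\Lambda)$? Do $L_0$ and $\sigma$ have closed forms in either case?
\end{prob}

Theorem~\ref{thm:beatty} rests on the intermediate value theorem, so it does not say whether $\beta$ is unique.

\begin{prob}
Is $\gr c_n(I_\beta)$ strictly decreasing for $\beta\ge2$ in the descent case, and for $\beta\ge3$ in the peak case? Does $I_\beta$ have the largest growth rate among admissible sets of density $1/\beta$?
\end{prob}

\end{document}
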